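# Exact Correlation Dynamics of Qudit Pairs in a Classical Dephasing Environment

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the dynamics of quantum discord and classical correlation for a three-parameter family of Bell-diagonal states of two $d$-level systems under local dephasing. The solution holds for every $d$ and is optimized over all generalized measurements. We determine which states of the family undergo a sudden transition between classical and quantum decoherence. The transition time is independent of $d$, while the frozen discord grows as $\ln d$. The transition occurs for full-rank states of maximal Schmidt number in every pair of local dimensions. The main tool is a sharp entropy bound for dephasing in two mutually unbiased bases.

## 1. Introduction

Quantum discord [1,2] measures the correlations of a bipartite state that a local measurement cannot extract. Its definition involves an optimization that can rarely be carried out exactly. Luo solved it for Bell-diagonal states of two qubits [3]. In arbitrary dimension, formulas are known for Werner, isotropic and pseudo-pure states [4] and for a dephased maximally entangled state [5].

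Using the two-qubit formula, Mazzola, Piilo and Maniscalco found a sudden transition between classical and quantum decoherence [6]. Discord stays constant until a critical time, and classical correlation stays constant afterwards. You and Cen identified the two-qubit Bell-diagonal states that behave in this way [7]. Karpat and Gedik found the transition numerically for qubit-qutrit states [8]. They suggested that it may exist in all bipartite systems, and noted that a proof would need an analytic expression for discord in arbitrary dimensions. Freezing has since been reported for two qutrits [9] and observed experimentally [10]. The analysis in Ref. [10] uses a trace-norm discord and evaluates the entropic discord numerically.

A two-qubit state can always be embedded in a larger system, and we will see that the transition of Ref. [8] arises in this way. The harder question concerns states whose entanglement involves all levels. For Bell-diagonal states, it is equivalent to finding the minimum output entropy of a channel. Nathanson and Ruskai conjectured that the relevant channels, with non-negative multipliers, have their purest outputs on the mutually unbiased bases that define them [11]. The known majorization bounds [12,13] are tight when at most one basis is singled out. A sudden transition requires two competing bases.

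In this work, we solve the two-basis problem in every dimension, on a parameter region that contains the transition. To our knowledge, this gives the first exact solution of the transition for the entropic discord of states with maximal Schmidt number in every dimension.

Section 2 describes the noise and the initial states. Section 3 states the entropy bound and evaluates the correlation measures. Section 4 treats their dynamics. Section 5 proves the bound, and Section 6 concludes.

## 2. Classical Dephasing Noise

We take two uncoupled $d$-level systems whose energy levels fluctuate independently:

$$H(t)=-\sum_{k=0}^{d-1}\left[n_k^A(t)\,|k\rangle\langle k|\otimes \mathbb 1+n_k^B(t)\,\mathbb 1\otimes|k\rangle\langle k|\right].$$

The fields are centered Gaussian noises with $\langle n_k^i(t)n_l^j(t')\rangle=\Gamma_i\delta_{ij}\delta_{kl}\delta(t-t')$. After averaging, system $i$ undergoes the channel

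$$e^{-\Gamma_it}\,\mathrm{id}+(1-e^{-\Gamma_it})\Delta_Z ,$$

where $\Delta_Z$ deletes the off-diagonal elements in the basis $\{|k\rangle\}$. For qubits this is the multilocal noise of Ref. [8]. For $d\ge3$ it damps all coherences at the same rate, whereas the spin coupling of Ref. [8] gives unequal rates.

Let $X|k\rangle=|k+1\bmod d\rangle$ and $Z|k\rangle=e^{2\pi ik/d}|k\rangle$. Let $\Delta_X$ delete the off-diagonal elements in the eigenbasis of $X$. Write $u=\mathbb 1/d$ and $\mathcal E(M)=(\operatorname{Tr}M)u$. The two bases are mutually unbiased, so $\Delta_X\Delta_Z=\Delta_Z\Delta_X=\mathcal E$. Consider the channels

$$\Phi=\alpha\,\mathrm{id}+\beta\Delta_X+\gamma\Delta_Z+\eta\,\mathcal E, \tag{1}$$

with $\alpha=c_2$, $\beta=c_1-c_2$, $\gamma=c_3-c_2$ and $\eta=1-c_1-c_3+c_2$. We work in the region

$$0\le c_1,c_3\le1,\qquad c_1c_3\le c_2\le\min\{c_1,c_3\}. \tag{2}$$

All four weights are then non-negative, and $\alpha\eta-\beta\gamma=c_2-c_1c_3\ge0$.

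Our initial states are $\rho(c)=(\mathrm{id}\otimes\Phi)(|\Omega\rangle\langle\Omega|)$, where $|\Omega\rangle=d^{-1/2}\sum_k|kk\rangle$. The maps $\Delta_X$ and $\Delta_Z$ are averages over conjugation by powers of $X$ and $Z$. Hence $\rho(c)$ is diagonal in the Bell basis $(\mathbb 1\otimes X^mZ^n)|\Omega\rangle$, with eigenvalues

$$\pi_{mn}=\alpha\,\delta_{m0}\delta_{n0}+\frac{\beta\,\delta_{n0}+\gamma\,\delta_{m0}}{d}+\frac{\eta}{d^2}. \tag{3}$$

Dephasing either half of $|\Omega\rangle$ has the same effect, and dephasing commutes with $\Phi$. The evolution is therefore

$$(c_1,c_2,c_3)\mapsto(\lambda c_1,\lambda c_2,c_3),\qquad \lambda=e^{-\Gamma t},\quad\Gamma=\Gamma_A+\Gamma_B>0. \tag{4}$$

It preserves the region (2).

## 3. Measures of Correlations

We use natural logarithms and write $S(M)=-\operatorname{Tr}M\ln M$ for any $M\ge0$. The mutual information, classical correlation and discord are

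$$I=S(\rho^A)+S(\rho^B)-S(\rho^{AB}),\qquad C=S(\rho^B)-\inf\sum_kp_kS(\rho^B_k),\qquad D=I-C .$$

The infimum runs over all positive operator valued measurements on $A$. Outcome $k$ has probability $p_k$ and leaves $B$ in the state $\rho_k^B$.

For a pure state $\psi=|\psi\rangle\langle\psi|$, let $h(c)=S(c\psi+(1-c)u)$, and set

$$F(c)=\ln d-h(c)=\frac{1+(d-1)c}{d}\ln[1+(d-1)c]+\frac{(d-1)(1-c)}{d}\ln(1-c).$$

The function $F$ increases strictly from $0$ to $\ln d$ on $[0,1]$.

**Theorem 1.** *Let $d\ge2$, and let $\Delta_X,\Delta_Z$ correspond to any two mutually unbiased bases. Suppose the weights in (1) are non-negative, sum to one, and satisfy $\alpha\eta\ge\min\{\beta,\gamma\}^2$. Then*

$$\min_\sigma S(\Phi(\sigma))=h(\alpha+\max\{\beta,\gamma\}),$$

*where $\sigma$ runs over all states. Every vector of the $X$ basis attains the minimum if $\beta\ge\gamma$, and every vector of the $Z$ basis does so if $\gamma\ge\beta$.*

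The proof is in Section 5. The theorem applies throughout (2), since $\alpha\eta\ge\beta\gamma$ there.

A measurement operator $M$ on $A$ leaves $B$ in the state $\Phi(M^T/\operatorname{Tr}M)$. By Theorem 1, its entropy is at least $h(\max\{c_1,c_3\})$. A projective measurement in the better of the two bases attains this value for every outcome, because transposition only permutes the projectors of each basis.

Both reduced states equal $u$, so $I=2\ln d-H(\pi)$, where $H$ is the Shannon entropy. The marginals of $\pi$ in $m$ and $n$ have entropies $h(c_3)$ and $h(c_1)$. Let $J=h(c_1)+h(c_3)-H(\pi)$ be the Shannon mutual information of the two labels. We obtain

$$\boxed{\,C=F(\max\{c_1,c_3\}),\qquad D=F(\min\{c_1,c_3\})+J\,} \tag{5}$$

in every dimension. For $d=2$ this is Luo's formula on the region (2). For $c_1=c_2=c_3$ it is the isotropic case of Ref. [4].

By (3), $\pi_{mn}$ differs from the product of its marginals by $(c_2-c_1c_3)(\delta_{m0}-1/d)(\delta_{n0}-1/d)$. Thus $J=0$ exactly when $c_2=c_1c_3$.

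## 4. Dynamics of Correlations

### 4.1 Correlations of two qudits

**Theorem 2.** *Let $d\ge2$ and let $c$ satisfy (2). The discord is constant and nonzero on some time interval if and only if*

$$c_2=c_1c_3,\qquad 0<c_3<c_1 . \tag{6}$$

*In that case, with $t_c=\Gamma^{-1}\ln(c_1/c_3)$,*

$$(C,D)=\begin{cases}\big(F(c_1e^{-\Gamma t}),\;F(c_3)\big),&0\le t\le t_c,\\[2pt] \big(F(c_3),\;F(c_1e^{-\Gamma t})\big),&t\ge t_c.\end{cases} \tag{7}$$

*Proof.* The evolution (4) preserves $c_2=c_1c_3$. Under (6) we therefore have $J=0$ at all times, and (5) gives (7).

For the converse, each $\pi_{mn}$ is affine in $\lambda$ and non-negative on $[0,1]$. It is thus either positive on $(0,1)$ or identically zero. So $J$ is real analytic on $(0,1)$, and it tends to zero as $\lambda\to0$.

If $D$ is constant on an interval where $\lambda c_1\le c_3$, analyticity makes $F(\lambda c_1)+J$ constant on $(0,1)$. That constant must be zero. A nonzero plateau must therefore meet the range $\lambda c_1>c_3$, where $D=F(c_3)+J$. The same argument gives $J\equiv0$, so $c_2=c_1c_3$. Finally, $F(c_3)>0$ requires $c_3>0$. ∎

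*Size of the plateau.* The critical time does not depend on $d$. Since $h(c)\le(1-c)\ln d+\ln2$, the frozen discord satisfies

$$c_3\ln d-\ln 2\le F(c_3)\le c_3\ln d ,$$

where the upper bound follows from convexity.

*Entanglement on the plateau.* The states (6) have full rank when $c_1<1$. A state whose overlap with $|\Omega\rangle$ exceeds $1-1/d$ has Schmidt number $d$ [14]. On the plateau this overlap is at least $\lambda c_1c_3\ge c_3^2$. Hence, for $c_3^2>1-1/d$, the state has maximal Schmidt number throughout the plateau. It is not a mixture of pure states of lower Schmidt rank.

### 4.2 Correlations of hybrid systems

Suppose $d_A\ne d_B$, and put $d=\min\{d_A,d_B\}$. Place $\rho(c)$ on $d$ levels of each system. Let $\omega$ be maximally mixed on the remaining levels of the larger system. For $0<p<1$, define

$$\rho'=(1-p)\rho(c)+p\,u\otimes\omega, \tag{8}$$

with the tensor factors exchanged if $A$ is larger.

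The second term is stationary. The smaller system has reduced state $u$ in both blocks, so $I(\rho')=(1-p)I(\rho(c))$.

The classical correlation scales in the same way. If $B$ is larger, each conditional state is the direct sum of $(1-p)\Phi(\cdot)$ and $p\,\omega$. If $A$ is larger, any measurement can be refined by first reading the block label, which cannot increase the average conditional entropy. In both cases $C$ and $D$ are multiplied by $1-p$.

Local projection onto the first block recovers $\rho(c)$ and cannot increase the Schmidt number. We conclude the following.

**Corollary.** *For all $d_A,d_B\ge2$, there are full-rank states of Schmidt number $\min\{d_A,d_B\}$ that undergo an exact sudden transition between classical and quantum decoherence.*

*The qubit-qutrit example.* Up to a local relabeling, the entangled family $\rho_e(p)$ of Ref. [8] has the form (8). Here $d=2$, the middle qutrit level is the extra level, $c_1=1$, and $c_2=c_3=|1-3p|/(1-p)$. The noise of that paper multiplies $c_1$ and $c_2$ by $e^{-\Gamma t}$, with $\Gamma$ its damping rate. For $0<p<1/2$ and $p\ne1/3$, the transition found there numerically therefore occurs at

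$$t_c=\Gamma^{-1}\ln\frac{1-p}{|1-3p|}.$$

## 5. Proof of the Entropy Bound

By concavity, it suffices to consider a pure input $\psi$. Put $P=\Delta_Z\psi$ and $Q=\Delta_X\psi$, with eigenvalues $p_i$ and $q_j$.

The maps $\Delta_X$ and $\Delta_Z$ are commuting orthogonal projections for the Hilbert–Schmidt inner product. Hence $\Pi=(\mathrm{id}-\Delta_X)(\mathrm{id}-\Delta_Z)$ is also an orthogonal projection. Define

$$N=\Pi\psi=\psi-P-Q+u,\qquad \delta=\operatorname{Tr}N^2=\operatorname{Tr}\psi N=1+\frac1d-\operatorname{Tr}P^2-\operatorname{Tr}Q^2 .$$

We will prove that, for $r>0$ and $s=1/r$,

$$S(s\psi+P+Q+ru)\ \ge\ S\big((s+1)\psi+(1+r)u\big). \tag{9}$$

### 5.1 Reduction to inequality (9)

Assume $\beta\ge\gamma$; the other case is symmetric. Each vector of the $X$ basis gives output entropy $h(\alpha+\beta)$, so only the lower bound needs proof. If $\gamma=0$, it follows from concavity.

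If $\gamma>0$, then $\eta>0$. Set $r=\eta/\gamma$. Let $\sigma_1$ and $\sigma_0$ be $\gamma$ times the operators on the left and right of (9). They have equal trace, so (9) gives $S(\sigma_1)\ge S(\sigma_0)$.

For any pure state $\phi$, Cauchy–Schwarz gives $\operatorname{Tr}\phi(P+Q-u)=\operatorname{Tr}\phi\,(\mathrm{id}-\Pi)\psi\le1$. Thus $\|P+Q\|\le1+1/d$, and $\|\sigma_1\|\le\|\sigma_0\|$.

The operator $W=(\alpha-\gamma^2/\eta)\psi+(\beta-\gamma)Q$ is positive semidefinite by hypothesis. With $\mu=\operatorname{Tr}W$,

$$\frac{d}{dv}\big[S(\sigma_1+vW)-S(\sigma_0+v\mu\psi)\big]=\mu\ln(\|\sigma_0\|+v\mu)-\operatorname{Tr}W\ln(\sigma_1+vW)\ge0 .$$

At $v=1$ the two operators are $\Phi(\psi)$ and $(\alpha+\beta)\psi+(\gamma+\eta)u$. This proves Theorem 1, given (9).

### 5.2 Dimensions $d\le4$

Let $\sigma=(s+1)\psi+(1+r)u$ and $f(v)=S(\sigma-vN)$. Inequality (9) says that $f(1)\ge f(0)$.

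The two eigenvalues of $\sigma$ have ratio $1+ds$, and $\operatorname{Tr}N=0$. Hence $f'(0)=\delta\ln(1+ds)$.

For $0\le v\le1$ we have $\sigma-vN\ge(1+r-v)u$. In an eigenbasis of $\sigma-vN$, with eigenvalues $x_i$,

$$f''(v)=-\sum_{i,j}|N_{ij}|^2\,\frac{\ln x_i-\ln x_j}{x_i-x_j}\ge-\frac{d\,\delta}{1+r-v},$$

where the quotient means $1/x_i$ when $x_i=x_j$. Taylor's formula gives

$$f(1)-f(0)\ge d\,\delta\left[\frac{\ln(1+ds)}{d}-1+\frac{\ln(1+s)}{s}\right]\ge\frac{d\,\delta}{4}\left[\ln(1+4s)-\frac{4s}{2+s}\right].$$

The second step uses $d\le4$ and $\ln(1+s)\ge2s/(2+s)$.

The last bracket vanishes at $s=0$, and its derivative has the sign of $s^2-4s+2$. Its only local minimum for $s>0$ is at $s=2+\sqrt2$, where it exceeds $2.68-2.53>0$. This proves (9) for $d\le4$.

### 5.3 Two lemmas for $d\ge5$

Write $\theta=1-1/d$. By the symmetry of (9), assume $\operatorname{Tr}P^2\ge\operatorname{Tr}Q^2$. Define $a,b\in[0,1]$ by

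$$w=\max_ip_i=1-\theta a,\qquad \operatorname{Tr}Q^2=\frac1d+\theta(1-b)^2 .$$

Since $\operatorname{Tr}Q^2\le\operatorname{Tr}P^2\le w$, we have $(1-b)^2\le1-a$, and so $a\le2b$. If $a=0$, then $P=\psi$ and $Q=u$, and (9) is an equality. We therefore assume $a,b>0$.

The first lemma is a standard extremal property of distributions with one large entry (compare Ref. [15]).

**Lemma 1.** *If $f$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $f'''\ge0$, then*

$$\frac1d\sum_jf(dq_j)\le\theta f(b)+\frac1d f\big(d-(d-1)b\big).$$

*Proof.* The case $b=1$ is trivial. Otherwise, put $y_*=d-(d-1)b$. The numbers $dq_j$ have mean $1$ and variance $(d-1)(1-b)^2$. By Cauchy–Schwarz, none exceeds $y_*$.

Let $R$ be the quadratic polynomial that agrees with $f$ at $y_*$ and with $f,f'$ at $b$. The interpolation remainder is a non-negative multiple of $(y-b)^2(y-y_*)$, so $f\le R$ on $[0,y_*]$. The average of $R$ depends only on the first two moments. These are shared by the list $(y_*,b,\dots,b)$, on which $R=f$. ∎

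**Lemma 2.** *For $d\ge5$,*

$$\delta\ge\frac{\theta^2ab}{\min\{1,a+b\}} .$$

*Proof.* Put $\delta=\theta\delta_0$. From $\operatorname{Tr}P^2\le w$ we get

$$\delta_0\ge a-(1-b)^2=ab+(1-b)(a+b-1).$$

This settles the case $a+b\ge1$.

Now let $a+b<1$, and set

$$\nu=\sqrt{a/b}\le\sqrt2,\qquad \xi=\frac{1-a-b}{\sqrt{ab}}>0 .$$

We have $1/(a+b)=1+\xi\sqrt{ab}/(a+b)\le(1+\xi/4)^2$. It is therefore enough to prove

$$\delta_0\ge\theta ab\,(1+\xi/4)^2. \tag{10}$$

We will use the inequality

$$2\left(1-\frac2d\right)\ge\theta\left(1+\frac1{2\sqrt d}\right)^2 , \tag{11}$$

which holds because $2(d-2)/(d-1)\ge3/2>(1+1/(2\sqrt5))^2$.

*A bound on $\xi$.* Let $|z\rangle$ be a vector of the $Z$ basis with $|\langle z|\psi\rangle|^2=w$. Expanding this overlap in the $X$ basis and applying Lemma 1 to the square root gives

$$\sqrt w\le\frac1d\sum_j\sqrt{dq_j}\le\theta\sqrt b+\sqrt{(1-\theta b)/d}.$$

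For $x\in[0,1]$, define $\varphi_x\in[0,\pi/2)$ by $\sin^2\varphi_x=\theta x$. The last inequality reads $\cos\varphi_a\le\cos(\varphi_1-\varphi_b)$. Thus $\varphi_a\ge\varphi_1-\varphi_b$, a relation of Landau–Pollak type [16].

The expression $\sin^2\varphi_a+\sin^2\varphi_b+2\sin\varphi_a\sin\varphi_b\cos\varphi_1$ increases with $\varphi_a$. It equals $\sin^2\varphi_1$ when $\varphi_a=\varphi_1-\varphi_b$. Hence $a+b+2\sqrt{ab/d}\ge1$, that is,

$$\xi\le2/\sqrt d. \tag{12}$$

*A test operator.* Up to a phase, $|\psi\rangle=\sqrt w\,|z\rangle+\sqrt{1-w}\,|\chi\rangle$, with $|\chi\rangle$ a unit vector orthogonal to $|z\rangle$. Let $T=|z\rangle\langle\chi|+|\chi\rangle\langle z|$ and $y=\|\Delta_XT\|_2$. Unbiasedness gives $y\le2/\sqrt d$.

Since $\Delta_ZT=0$, we have the orthogonal decomposition $T=\Delta_XT+\Pi T$, with $\|\Pi T\|_2^2=2-y^2$. Moreover,

$$2\sqrt{\theta aw}=\operatorname{Tr}\psi T=\operatorname{Tr}(Q-u)\Delta_XT+\operatorname{Tr}N\,\Pi T .$$

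Cauchy–Schwarz yields

$$2\sqrt{aw}\le y(1-b)+\sqrt{(2-y^2)\delta_0}. \tag{13}$$

As a function of $y\in[0,\sqrt2]$, the right side is concave. Its maximum is $\sqrt{2[(1-b)^2+\delta_0]}$, attained at $y_0$, where $y_0^2=2(1-b)^2/[(1-b)^2+\delta_0]$.

*Case $y_0\le2/\sqrt d$.* Using (13) and $w\ge1-a>b$,

$$\delta_0=(1-y_0^2/2)\,[(1-b)^2+\delta_0]\ge2(1-2/d)\,aw\ge2(1-2/d)\,ab .$$

Now (11) and (12) give (10).

*Case $y_0>2/\sqrt d$.* We may replace $y$ by $2/\sqrt d$ in (13). Divide by $2\sqrt{ab}$ and use

$$\frac wb=1+\nu\xi+\frac{\nu^2}d,\qquad \frac{1-b}{\sqrt{ab}}=\nu+\xi .$$

This gives

$$\sqrt{\frac{(1-2/d)\,\delta_0}{2ab}}\ \ge\ k(\xi):=\sqrt{1+\nu\xi+\frac{\nu^2}d}-\frac{\nu+\xi}{\sqrt d}.$$

So (10) follows if $k(\xi)\ge\kappa(1+\xi/4)$, where $\kappa^2=\theta(1-2/d)/2$. For fixed $\nu$ the function $k$ is concave. By (12), it suffices to check $\xi=2/\sqrt d$ and $\xi=0$.

At the first point, $k=1-2/d$, and the required inequality is (11). At the second, $k(0)>0$ and

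$$k(0)^{-2}=\left(\sqrt{1+\frac{\nu^2}d}+\frac\nu{\sqrt d}\right)^2\le\frac32\left(1+\frac{\nu^2}d\right)+\frac{3\nu^2}d\le\frac32\left(1+\frac6d\right).$$

Thus $\kappa^2k(0)^{-2}\le\frac34(1-2/d)(1+6/d)\le1$, because $(1-x)(1+3x)\le4/3$ for all $x$. ∎

### 5.4 Dimensions $d\ge5$

Define

$$G(v)=S(v\psi+P+Q+ru)-S\big((v+1)\psi+(1+r)u\big).$$

We must show $G(s)\ge0$. We bound the increase $G(s)-G(0)$ and the initial value $G(0)$ in terms of the same constant,

$$K=\ln\frac{(r+1)(r+d)}{r(r+d+1)}=\int_0^\infty(1-e^{-\tau})(1-e^{-d\tau})\,e^{-r\tau}\frac{d\tau}\tau .$$

*The increase.* Put $\ell=v+1+(1+r)/d$. The expectation of $v\psi+P+Q+ru$ in $\psi$ is $\ell-\delta$. By Jensen's inequality,

$$G'(v)=\ln\ell-\langle\psi|\ln(v\psi+P+Q+ru)|\psi\rangle\ge\ln\frac{\ell}{\ell-\delta}\ge\frac\delta\ell .$$

Integrating from $0$ to $s=1/r$ gives

$$G(s)-G(0)\ge\delta K. \tag{14}$$

*The initial value.* For $M\ge0$, let $L_M(\tau)=d^{-1}\operatorname{Tr}e^{-\tau dM}$. For $c>0$, the functions $(x+c)\ln(x+c)$ and $\int_0^\infty(e^{-\tau x}-1+\tau x)e^{-c\tau}\tau^{-2}d\tau$ have the same second derivative in $x$. Therefore, if $M,M'\ge0$ have equal trace,

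$$S(M+cu)-S(M'+cu)=\int_0^\infty(L_{M'}-L_M)\,e^{-c\tau}\frac{d\tau}{\tau^2}. \tag{15}$$

In particular, $L_u=e^{-\tau}$, $L_\psi=\theta+e^{-d\tau}/d$ and $L_{\psi+u}=L_\psi L_u$.

We use two known inequalities, whose roles in entropic uncertainty relations are discussed in Refs. [17,18]. The first is the Golden–Thompson inequality, $\operatorname{Tr}e^{M+M'}\le\operatorname{Tr}e^Me^{M'}$ for Hermitian $M,M'$. With unbiasedness, it gives $L_{P+Q}\le L_PL_Q$.

The second is the mixed-state Maassen–Uffink relation

$$S(\Delta_ZM)+S(\Delta_XM)\ge S(M)+S(\mathcal EM).$$

It follows by applying $\Delta_X$ to both arguments of the relative entropy of $M$ with respect to $\Delta_ZM$. Taking $M=\psi+cu$ and using (15), we get

$$\Sigma(c):=\int_0^\infty(L_\psi+L_u-L_P-L_Q)\,e^{-c\tau}\frac{d\tau}{\tau^2}\ge0\qquad(c>0).$$

Now set $U=L_\psi-L_P$ and $V=L_\psi-L_Q$. Both are non-negative by convexity of the exponential. They satisfy the identity

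$$L_\psi L_u-L_PL_Q=L_\psi\,(L_\psi+L_u-L_P-L_Q)-UV .$$

Since $L_\psi=\theta+e^{-d\tau}/d$, Eq. (15) and Golden–Thompson give

$$G(0)\ge\theta\,\Sigma(r)+\frac{\Sigma(r+d)}d-\int_0^\infty UV\,e^{-r\tau}\frac{d\tau}{\tau^2}\ \ge\ -\int_0^\infty UV\,e^{-r\tau}\frac{d\tau}{\tau^2}. \tag{16}$$

It remains to bound $UV$. Let $g(x)=(1-e^{-x})/x=\int_0^1e^{-xv}dv\le1$. Jensen's inequality, applied to the $d-1$ smaller eigenvalues of $P$, gives

$$L_P\ge\theta e^{-a\tau}+\frac1d\,e^{-(d-(d-1)a)\tau}.$$

Consequently,

$$U\le\theta(1-e^{-a\tau})-\frac{e^{-d\tau}}d\left(e^{(d-1)a\tau}-1\right)\le\theta a\tau\left[g(a\tau)-e^{-d\tau}\right]\le\theta a\tau\,g(a\tau)(1-e^{-d\tau}).$$

Lemma 1 with $f(y)=-e^{-\tau y}$ gives the same lower bound on $L_Q$, with $b$ in place of $a$. Hence $V\le\theta b\tau\,g(b\tau)$.

Chebyshev's integral inequality for two decreasing functions gives $g(a\tau)g(b\tau)\le g((a+b)\tau)$. Also,

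$$\tau\,g((a+b)\tau)\le\frac{1-e^{-\tau}}{\min\{1,a+b\}} .$$

For $a+b\ge1$ this holds because $g$ decreases. For $a+b<1$ it holds because $1-e^{-x}$ increases. Combining these bounds with Lemma 2,

$$UV\le\frac{\theta^2ab}{\min\{1,a+b\}}\,\tau(1-e^{-\tau})(1-e^{-d\tau})\le\delta\,\tau(1-e^{-\tau})(1-e^{-d\tau}).$$

By (16), $G(0)\ge-\delta K$. With (14), this gives $G(s)\ge0$. Inequality (9) and Theorem 1 are proved. ∎

### 5.5 The role of the hypothesis

Some condition on the weights is necessary. Take $d=4$, the computational and Hadamard bases of two qubits, and the input $|0\rangle|+\rangle$. The channel $(\Delta_X+\Delta_Z)/2$ then gives the spectrum $(\frac12,\frac14,\frac14,0)$, whose entropy is $\frac32\ln2$. This is smaller than $h(\frac12)=3\ln2-\frac58\ln5$.

For the von Neumann entropy, the conjecture of Ref. [11] thus holds for the channels of Theorem 1, but not for all non-negative multipliers.

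For general weights with $\beta,\gamma>0$, the same input gives the output eigenvalue $\eta/4$. This is smaller than every output eigenvalue of a basis state. Theorem 1 therefore cannot be proved by majorizing all outputs by a basis-state output.

## 6. Conclusion

We have evaluated discord and classical correlation in closed form for a three-parameter family of two-qudit states that is preserved by local dephasing. Within this family, a discord plateau occurs exactly when the shift and phase labels are independent and $0<c_3<c_1$. The plateau ends in a sudden transition at a time independent of the dimension. For the noise considered here, this establishes the transition anticipated by Karpat and Gedik in every finite-dimensional bipartite system, with states of full rank and maximal Schmidt number. Theorem 1 also gives the Holevo information of the channels (1), namely $F(\alpha+\max\{\beta,\gamma\})$.

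Our solution for $d\ge3$ assumes equal damping rates for all coherences. It does not cover unequal rates or collective dephasing. We also leave open whether the minimum output entropy in Theorem 1 is additive, which would extend Eq. (5) to joint measurements on many copies.
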